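\documentclass{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Optimal Repair of Reed-Solomon Codes:\\ Large Fields and Nonlinear Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruswami and Wootters proved that a linear repair scheme for an $(n,k)$ Reed-Solomon (RS) code must download $(n-1)\log((n-1)/(n-k))$ bits, and matched this bound with codes whose symbols have $\log n$ bits. We show that the lower bound holds for all repair schemes, linear or not, and we determine the rates and field sizes at which RS codes meet it asymptotically.

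More precisely, RS codes over $F$ with rate tending to $R\in(0,1)$ can meet the bound up to a factor $1+o(1)$ exactly when $1/(1-R)$ is a power of the characteristic and the symbol length $\log|F|$ is in the range $n^{o(1)}$. The necessity of these conditions holds for nonlinear schemes too. Allowing a constant factor more bandwidth, we construct RS codes of any rate whose symbols have $n^{1-\gamma}$ bits, for any $\gamma>0$, and in which every surviving node sends $O(1)$ bits. Symbols of $n^{1-o(1)}$ bits are then impossible for linear schemes, and also for nonlinear schemes at rates above $1/2$ in fixed characteristic.
\end{abstract}

\section{Introduction}\label{sec:intro}
A storage system based on a Reed-Solomon (RS) code treats a file as a polynomial $f$ of degree less than $k$ over a finite field $F$, and keeps one evaluation of $f$ on each of $n$ nodes. In the \emph{exact repair problem}, one node is lost. Each survivor sends a short message, and the messages must determine the lost evaluation. Their total length is the \emph{repair bandwidth}.

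Interpolation uses $k\log|F|$ bits. Guruswami and Wootters~\cite{GW17} found that far fewer can suffice. If the evaluation points are all of $F$, and $k=(1-1/q)n$ where $GF(q)$ is a subfield, then one element of $GF(q)$ from each survivor is enough. They also showed that \emph{linear} schemes need
\begin{equation}\label{eq:gw}
b^*(n,k)=(n-1)\log\frac{n-1}{n-k}\quad\text{bits},
\end{equation}
so their scheme is optimal in that class. (Logarithms are in base $2$ unless marked.)

This theorem has two restrictions. The first is linearity. Nonlinear schemes were raised as an open question in~\cite{GW17}, and they are now known to beat linear ones for some RS codes~\cite{CT22}. The second is the field size. The bound~\eqref{eq:gw} does not mention $F$, but it was matched only for symbols of about $\log n$ bits. Repairing a longer symbol with the same download is a direct gain, since the bandwidth per stored bit falls in proportion. This paper removes the first restriction and finds how far the second can be relaxed.

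\paragraph{Our contributions.}
\begin{enumerate}
\item[(1)] \textbf{The same bandwidth for much longer symbols.} We construct RS codes of rate $1-1/q-o(1)$ that are repaired with one element of $GF(q)$ per node, and whose symbols have any prescribed length $n^{o(1)}$. At any constant rate, a constant number of bits per node suffices for symbols of length $n^{1-\gamma}$. We know of no earlier constant-rate RS codes with bandwidth $O(n)$ bits and symbols of $\omega(\log n)$ bits.
\item[(2)] \textbf{A lower bound for all schemes.} The bound~\eqref{eq:gw} holds for nonlinear schemes, and even for nonlinear MDS codes. In particular, the full-length schemes of~\cite{GW17,DM17} are exactly optimal among all repair schemes.
\item[(3)] \textbf{A matching converse.} For a linear MDS code, any scheme that nearly meets~\eqref{eq:gw} gives rise to a linear scheme with the same download from almost every node. Combining this with a new dimension bound for spaces of polynomials, we show that RS codes meet~\eqref{eq:gw} asymptotically at no other constant rates and for no longer symbols than those in (1).
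\end{enumerate}

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and reviews earlier work, and Section~\ref{sec:results} states the results. Section~\ref{sec:nonlinear} treats nonlinear schemes, Section~\ref{sec:upper} gives the constructions, and Section~\ref{sec:lower} proves the limits on the field size. Open questions are in Section~\ref{sec:conclusion}.

\section{Set-up and Related Work}\label{sec:prelim}

\subsection{Codes and Repair Schemes}
Let $1\le k<n$, and write $r=n-k$ and $N=n-1$. An $(n,k)$ \emph{MDS code} over an alphabet $\Sigma$ of size $Q\ge2$ is a set $\cC\subseteq\Sigma^n$ that projects bijectively onto every set of $k$ coordinates. Thus any $k$ symbols of a uniformly random codeword are independent and uniform. For $A\subseteq F$ of size $n$, the code $RS(A,k)$ consists of the vectors $(f(\alpha))_{\alpha\in A}$ with $f\in F[X]$ and $\deg f<k$.

We number the failed node $0$ and the \emph{helpers} $1,\dots,N$, and write $[N]=\{1,\dots,N\}$.

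\begin{definition}[Repair scheme]
A repair scheme for node $0$ consists of arbitrary maps $L_i:\Sigma\to[m_i]$, for $i\in[N]$, such that $L_1(c_1),\dots,L_N(c_N)$ determine $c_0$ for $c\in\cC$. Its \emph{bandwidth} is $b=\sum_i\log m_i$ bits. If $\Sigma=F$ and $\cC$ is linear, the scheme is \emph{linear} over a subfield $B$ when each $L_i$ is a $B$-linear map to some $B^{d_i}$. The degree $t=[F:B]$ is the \emph{sub-packetization}.
\end{definition}

Our constructions repair every node. Our lower bounds need only that one node can be repaired.

We use the following standard facts~\cite[Ch.~10--11]{MS77}. If $\cC$ is a linear MDS code, then every nonzero word of $\cC^\perp$ has at most $r-1$ zeros, and $|F|>k$ when $r\ge2$. The dual of $RS(A,k)$ consists of the vectors $(\nu_\alpha P(\alpha))_{\alpha\in A}$ with $\deg P<r$, where $\nu_\alpha=\prod_{\beta\in A\setminus\{\alpha\}}(\alpha-\beta)^{-1}$.

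We also use the characterization of linear schemes in~\cite{GW17}. In characteristic $p$, it says that node $0$ has an $\F_p$-linear scheme with $d_i$ symbols of $\F_p$ from helper $i$ if and only if there is an $\F_p$-subspace $V\subseteq\cC^\perp$ with
\begin{equation}\label{eq:char}
\{y_0:y\in V\}=F\qquad\text{and}\qquad\dim_{\F_p}\{y_i:y\in V\}\le d_i\quad(i\in[N]).
\end{equation}
A scheme that is linear over any subfield is linear over $\F_p$.

Finally, for $x_1,\dots,x_j$ in a field containing $K=GF(\kappa)$, the \emph{Moore determinant} is
\begin{equation}\label{eq:moore}
\det\big(x_i^{\kappa^l}\big)_{1\le i\le j,\ 0\le l<j}=\prod_v(v_1x_1+\dots+v_jx_j),
\end{equation}
where $v$ runs over the nonzero vectors of $K^j$ whose last nonzero entry is $1$~\cite[\S1.3]{Gos96}. It is nonzero exactly when the $x_i$ are independent over $K$.

\subsection{Existing Results for Linear Schemes}
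\paragraph{Small $t$.}
Dau and Milenkovic~\cite{DM17} sharpened~\eqref{eq:gw}. They also repaired full-length RS codes with $(n-1)\log(n/r)$ bits whenever $r$ is a power of the characteristic. Li, Wang and Jafarkhani~\cite{LWJ18} and Berman et al.~\cite{BBDST20} obtained schemes over larger fields, with evaluation points in a subfield or a subspace. At constant rate and in fixed characteristic, these use $\Theta(n\log|F|/\log n)$ bits. Stronger finite-length lower bounds for linear repair of array codes appear in~\cite{Wu26,ZLH26}.

\paragraph{Large $t$.}
The cut-set bound~\cite{DGWWR10} is $b\ge(n-1)\log|F|/r$. RS codes can meet it exactly, but only with enormous sub-packetization~\cite{TYB19,FQXF26,Li26}. Guruswami and Jiang~\cite{GJ19} come within a constant factor of it at constant rate, with $t$ a polynomial in $n$ of degree greater than one. Our constructions concern the range $\log n\ll\log|F|\ll n$ between the two regimes, where~\eqref{eq:gw} is larger than the cut-set bound.

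\subsection{Existing Results for Nonlinear Schemes}
Con and Tamo~\cite{CT22} constructed nonlinear schemes over prime fields and improved the cut-set bound there. Li~\cite{Li26} studies nonlinear schemes that meet the cut-set bound exactly. Over prime fields, lower bounds also follow from the leakage resilience of Shamir's scheme~\cite{BDIR18,MPSW21,KK23}, most recently at all rates above $1/2$ and, for one-bit messages, slightly below~\cite{Ngu26,SW26}. These leakage results cannot hold over the fields of~\cite{GW17}.

\paragraph{Sources of our techniques.}
The proof of Theorem~\ref{thm:lower} adapts the spectral argument of Friedman and Bierbrauer for resilient functions and orthogonal arrays~\cite{Fri92,Bie95}. A related bound on share sizes in secret sharing, under different hypotheses, is in~\cite{BGK16}. Expanding the messages over the dual code and applying H\"older's inequality is the method of the leakage papers above. Section~\ref{sec:linearbw} follows their reduction to list recovery~\cite{MPSW21,Ngu26,SW26}. Lemma~\ref{lem:delsarte} is a weighted and weakened form of the linear programming bound~\cite{Del73,MRRW77}, proved with odd moments in the spirit of~\cite{Sam23}. The digit rotations in Section~\ref{sec:upper} are the classical way to count codewords of BCH codes~\cite{Man62}, and BCH codes were used to produce large lists in RS codes in~\cite{GR06}.

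\section{Results Overview}\label{sec:results}
Our main theorem says when RS codes attain~\eqref{eq:gw}.

\begin{theorem}\label{thm:main}
Fix $R\in(0,1)$ and put $q=1/(1-R)$.
\begin{enumerate}
\item[(1)] Suppose that $q$ is a prime power, and let $t_0(n)=n^{o(1)}$ be any function. There is an infinite family of RS codes with $k/n\to R$ and $\log|F|\ge t_0(n)$ in which every node has a linear repair scheme with bandwidth $(1+o(1))b^*(n,k)$.
\item[(2)] Suppose that a family of RS codes with $n\to\infty$ and $k/n\to R$ has repair schemes, linear or not, with bandwidth $(1+o(1))b^*(n,k)$. Then $q$ is a power of the characteristic of $F$ for all large $n$, and $\log|F|=n^{o(1)}$.
\end{enumerate}
\end{theorem}

Part (1) comes from the following construction.

\begin{theorem}\label{thm:construction}
Let $q$ be a prime power, let $\ell>g\ge2$ be integers, and put
\[ n=q^{2\ell},\qquad t=\ell\cdot2^{\lfloor(\ell-1)/g\rfloor}\ \ge\ n^{1/(2g\log q)}. \]
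There is a set $A\subseteq GF(q^t)$ of size $n$ such that, for all $k\le(1-q^{-1}-q^{-g})n$, every node of $RS(A,k)$ has a linear repair scheme that downloads one element of $GF(q)$ from each helper.
\end{theorem}

The download is the same as in~\cite{GW17}. An arbitrarily small fixed loss in rate raises the sub-packetization from $\log_qn$ to a power of $n$.

Next we remove linearity from the lower bound.

\begin{theorem}\label{thm:lower}
Every repair scheme for every $(n,k)$ MDS code over an alphabet of size $Q$ satisfies
\begin{equation}\label{eq:kraft}
\sum_{i=1}^{n-1}\frac1{m_i}\le r-1+\frac kQ.
\end{equation}
Consequently $b\ge b^*(n,k)$ if $Q\ge k$, and $b\ge(n-1)\log(n/r)$ if $Q\ge n$.
\end{theorem}

For linear schemes, \eqref{eq:kraft} is known~\cite{DM17,ZLH26}. Theorem~\ref{thm:lower} shows that the full-length schemes of~\cite{GW17,DM17} cannot be improved by any scheme for any MDS code with $Q\ge n$. It also shows that some loss in rate is needed in Theorem~\ref{thm:construction}: if $k=(1-1/q)n$ and all $m_i\le q$, then~\eqref{eq:kraft} forces $Q\le n$.

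To prove Theorem~\ref{thm:main}(2), we first reduce to linear schemes.

\begin{theorem}\label{thm:linearize}
Consider linear MDS codes $\cC\subseteq F^n$ with $n\to\infty$ and $k/n\to R\in(0,1)$, and repair schemes with bandwidth $(1+o(1))b^*(n,k)$. Then, for all large $n$, the number $q=1/(1-R)$ is a power of the characteristic. Moreover, there are a set $G$ of $N-o(N)$ helpers and an additive subgroup $V\subseteq\cC^\perp$ such that $\{y_0:y\in V\}=F$ and $|\{y_i:y\in V\}|\le q$ for all $i\in G$.
\end{theorem}

Our last result describes what a constant factor more bandwidth can achieve.

\begin{theorem}\label{thm:linearbw}
Fix $R\in(0,1)$.
\begin{enumerate}
\item[(1)] For every prime $p$ and every $\gamma\in(0,1)$, there are a power $q$ of $p$ and an infinite family of RS codes over $GF(q^t)$, with $k=\lfloor Rn\rfloor$ and $t\ge n^{1-\gamma}$, in which every node is repaired linearly with one element of $GF(q)$ from each helper.
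\item[(2)] For every $C$ there is $\gamma>0$ such that, for all large $n$, an RS code of rate at least $R$ with a linear scheme of bandwidth at most $Cn$ has $\log|F|\le n^{1-\gamma}$.
\item[(3)] If $R>1/2$ and the characteristic is fixed, then (2) holds for arbitrary schemes, with $\gamma$ depending also on the characteristic.
\end{enumerate}
\end{theorem}

\section{Nonlinear repair schemes for MDS codes}\label{sec:nonlinear}

\subsection{The Bandwidth Bound}
Let $(X_0,\dots,X_N)$ be a uniformly random codeword. Let $Y=(L_i(X_i))_{i\in[N]}$, which takes values in $\Omega=\prod_i[m_i]$. Give $\Sigma$ the structure of an abelian group, and for each character $\chi$ of $\Sigma$ define
\[ \Phi_\chi(z)=\E\big[\chi(X_0)\ind{Y=z}\big],\qquad z\in\Omega. \]
These functions take the place of the dual codewords in~\eqref{eq:char}. Since $Y$ determines $X_0$, we have $|\Phi_\chi(z)|=\Pr[Y=z]$. So in the standard norm on $\mathbb C^\Omega$,
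\[ \|\Phi_\chi\|^2=\Gamma:=\sum_z\Pr[Y=z]^2\qquad\text{for every }\chi. \]

Let $J_i$ be the operator on $\mathbb C^\Omega$ that averages over coordinate $i$. The $J_i$ are commuting orthogonal projections. Hence the operators
\[ \Pi_T=\prod_{i\in T}(1-J_i)\prod_{i\notin T}J_i,\qquad T\subseteq[N], \]
are mutually orthogonal projections that sum to the identity, and $\sum_i(1-J_i)=\sum_T|T|\,\Pi_T$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that $\chi\ne1$ and $|T|<k$. The value of $\prod_{i\notin T}J_i\Phi_\chi$ at $z$ is a multiple of $\E[\chi(X_0)\ind{Y_T=z_T}]$. This is zero because $X_0$ is uniform and independent of $(X_i)_{i\in T}$. Thus
\begin{equation}\label{eq:high}
\Pi_T\Phi_\chi=0\qquad(\chi\ne1,\ |T|<k).
\end{equation}
By orthogonality of characters, for all $z,z'\in\Omega$,
\[ \sum_\chi\Phi_\chi(z)\overline{\Phi_\chi(z')}=Q\sum_{x\in\Sigma}\Pr[X_0=x,Y=z]\Pr[X_0=x,Y=z']\ge0. \]
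The matrix of $J_i$ is nonnegative, with diagonal entries $1/m_i$. Keeping only the diagonal terms gives $\sum_\chi\langle\Phi_\chi,J_i\Phi_\chi\rangle\ge Q\Gamma/m_i$. Summing over $i$, we get
\begin{equation}\label{eq:energy}
\sum_\chi\sum_T|T|\,\|\Pi_T\Phi_\chi\|^2\le Q\Gamma\sum_i\Big(1-\frac1{m_i}\Big).
\end{equation}
By~\eqref{eq:high}, the left side is at least $(Q-1)k\Gamma$. Since $N-k=r-1$, this is~\eqref{eq:kraft}.

The inequality of arithmetic and geometric means now gives $b\ge N\log\big(N/(r-1+k/Q)\big)$. The denominator is at most $r$ if $Q\ge k$, and at most $rN/n$ if $Q\ge n$.
\end{proof}

\subsection{Expansion over the Dual Code}
For the rest of this section, $\cC$ is linear over $F$ and $Q=|F|$. Fix a nontrivial additive character $\psi$ of $F$, and write $\Phi_a$ for $\Phi_\chi$ with $\chi(x)=\psi(ax)$. For $y\in F$, define the vector $v_i(y)\in\mathbb C^{m_i}$ by
\[ v_i(y)(z)=\E_{x\in F}\big[\ind{L_i(x)=z}\psi(-xy)\big]. \]
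Expanding each indicator in characters gives
\begin{equation}\label{eq:poisson}
\Phi_a=\sum_{y\in\cC^\perp:\ y_0=a}v_1(y_1)\otimes\dots\otimes v_N(y_N).
\end{equation}
The vector $v_i(0)$ is the distribution of $L_i(X_i)$. For $y\ne0$, the entries of $v_i(y)$ sum to zero. Put
\[ \rho_i=\|v_i(0)\|^2\ge\frac1{m_i},\qquad w_i(y)=\frac{\|v_i(y)\|^2}{\rho_i},\qquad\mu_i(d)=\frac{\Pr_x[L_i(x+d)=L_i(x)]}{Q\rho_i}. \]
Expanding the square shows that $\mu_i$ is a probability distribution on $F$ and that
\begin{equation}\label{eq:w}
w_i(y)=\sum_d\mu_i(d)\psi(dy),\qquad0\le w_i\le w_i(0)=1,\qquad\sum_yw_i(y)=\frac1{\rho_i}\le m_i.
\end{equation}
For a linear scheme, $w_i$ is the indicator of a subgroup. We will show that this is nearly so for any near-optimal scheme. We need a form of H\"older's inequality, in which norms are taken with counting measure.

\begin{lemma}\label{lem:holder}
Let $1\le d\le|T|$, and let $D\subseteq F^T$ be a set whose words are determined by any $d$ coordinates. For functions $h_i:F\to[0,\infty)$,
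\[ \sum_{y\in D}\prod_{i\in T}h_i(y_i)\le\prod_{i\in T}\|h_i\|_{|T|/d}. \]
\end{lemma}
\begin{proof}
Arrange $T$ in a cycle, and let $I$ run over the $|T|$ arcs of length $d$, one for each starting point. The summand equals $\prod_I\big(\prod_{i\in I}h_i(y_i)^{|T|/d}\big)^{1/|T|}$. By H\"older's inequality and the injectivity of $y\mapsto y_I$, the sum is at most $\prod_I\big(\prod_{i\in I}\sum_xh_i(x)^{|T|/d}\big)^{1/|T|}$. This is the right side.
\end{proof}

\subsection{Near-Optimal Schemes Yield Linear Schemes}
We now prove Theorem~\ref{thm:linearize}. Throughout, $n$ is large, and all $o(\cdot)$ terms are uniform in the other variables. Note that $Q>k\to\infty$ and $b=N\log q+o(N)$.

The function $\varphi(x)=\ln(x/q)+q/x-1$ is positive for $x\ne q$, and it is bounded away from zero on the positive integers other than $q$. By~\eqref{eq:kraft},
\[ \sum_i\varphi(m_i)=b\ln2-N\ln q+q\sum_i\frac1{m_i}-N\le o(N). \]
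So $q$ is an integer, and the set $G_0=\{i:m_i=q\}$ has size $N-o(N)$. It follows that
\begin{equation}\label{eq:sizes}
\sum_{i\notin G_0}\log m_i=o(N),\qquad\sum_i\Big(1-\frac1{m_i}\Big)=k+o(N).
\end{equation}
For $y\in\cC^\perp$, let $W(y)=\prod_{i\in[N]}w_i(y_i)$. The next two lemmas will produce many dual codewords for which $W$ is large.

\begin{lemma}\label{lem:mass}
There are $\lambda=o(1)$ and $S\subseteq F\setminus\{0\}$ with $|S|\ge Q/2$ such that, for all $a\in S$,
\[ \sum_{y\in\cC^\perp:\ y_0=a}W(y)^{1-\lambda}\ge2^{-o(N)}. \]
\end{lemma}
\begin{proof}
Put $\rho=\prod_i\rho_i$. We first show that $\Gamma\ge2^{-o(N)}\rho$. Let $\pi=\bigotimes_iv_i(0)$. For $|T|\le k$, independence gives $\Pi_T\Phi_0=\Pi_T\pi$. The numbers $\|\Pi_T\pi\|^2/\rho$ are the probabilities of a random set $T$ that contains each $i$ independently, with probability $1-1/(m_i\rho_i)\le1-1/m_i$. Hence $\Gamma/\rho\ge\Pr[|T|\le k]$.

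Choose $G_1\subseteq G_0$ of size $N-o(N)$ with $R|G_1|\le k$. By~\eqref{eq:sizes}, $\Pr[T\subseteq G_1]\ge\prod_{i\notin G_1}m_i^{-1}=2^{-o(N)}$. Conditioned on this event, $|T|$ has mean at most $k$, so $|T|\le k$ with probability at least $1/(k+1)$. This proves the bound on $\Gamma$.

Next, \eqref{eq:high}, \eqref{eq:energy} and~\eqref{eq:sizes} give
\[ \sum_{a\ne0}\ \sum_{|T|\ge k}(|T|-k)\|\Pi_T\Phi_a\|^2=o(N)\,Q\Gamma. \]
By Markov's inequality, there are $\eta=o(1)$ and a set $S$ of at least $Q/2$ nonzero elements such that
\begin{equation}\label{eq:window}
\sum_{k\le|T|\le k+\eta N}\|\Pi_T\Phi_a\|^2\ge\Gamma/2\ge2^{-o(N)}\rho\qquad(a\in S).
\end{equation}

Fix $T$ in this range, and let $D_T$ be the set of dual codewords that vanish on $[N]\setminus T$. The projection $\Pi_T$ kills every term of~\eqref{eq:poisson} with $y\notin D_T$, so
\[ \|\Pi_T\Phi_a\|\le\rho^{1/2}\sum_{y\in D_T:\ y_0=a}W(y)^{1/2}. \]
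A word of $D_T$ is determined by any $|T|-k+1$ coordinates in $T$. Put $\lambda=(\eta N+1)/k$. Lemma~\ref{lem:holder} and~\eqref{eq:w} give
\[ \sum_{y\in D_T}W(y)^\lambda\le\prod_{i\in T}\|w_i^\lambda\|_{1/\lambda}\le2^{\lambda b}=2^{o(N)}. \]
By Cauchy--Schwarz, it follows that
\[ \|\Pi_T\Phi_a\|^2\le2^{o(N)}\rho\sum_{y\in D_T:\ y_0=a}W(y)^{1-\lambda}. \]
A nonzero dual codeword has at least $k$ nonzero coordinates in $[N]$. It therefore lies in at most $\sum_{j\le\eta N}\binom Nj=2^{o(N)}$ of these sets $D_T$. Summing over $T$ and using~\eqref{eq:window} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:delsarte}
For fixed $\theta\in(0,1/20)$ and large $n$,
\[ \sum_{y\in\cC^\perp}W(y)^{1-\theta}\le2qN\,(q/\theta)^{2\lceil64\theta^2N\rceil}. \]
\end{lemma}
\begin{proof}
Let $I$ be a uniformly random subset of $G_0$ of size $\lfloor(1-\theta)|G_0|\rfloor$. By Jensen's inequality, $W(y)^{1-\theta}\le\E_I\prod_{i\in I}w_i(y_i)$. So it suffices to bound $Z=\sum_{y\in\cC^\perp}\prod_{i\in I}w_i(y_i)$ for each fixed $I$.

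Draw $y\in\cC^\perp$ with probability $Z^{-1}\prod_{i\in I}w_i(y_i)$. Put $\xi_i=q\ind{y_i=0}-1$ and $\xi=\sum_{i\in I}\xi_i$. By~\eqref{eq:w},
\[ \xi_iw_i(y_i)=\sum_d\big(q/Q-\mu_i(d)\big)\psi(dy_i), \]
and these coefficients are nonnegative because $\rho_i\ge1/q$. The coefficients of $w_i$ are nonnegative too, and every character has a nonnegative sum over $\cC^\perp$. Hence $\E\prod_{i\in U}\xi_i\ge0$ for all $U\subseteq I$.

Since $\xi_i^2=(q-1)+(q-2)\xi_i$, every monomial in the $\xi_i$ has nonnegative mean, and $\E\prod_{i\in U}\xi_i^2\ge1$. Take $j=\lceil64\theta^2N\rceil$. Using $|I|\ge N/2\ge j$, we obtain
\[ \E(1+\xi)^{2j+1}\ge\E\,\xi^{2j}\ge\binom{|I|}{j}\frac{(2j)!}{2^j}\ge(jN/8)^j. \]
On the other hand, a nonzero $y$ has at most $r-1$ zeros, so $1+\xi\le1+q(r-1)-|I|\le2\theta N$. The word $y=0$ has probability $1/Z$, and there $1+\xi\le qN$. Odd powers are increasing, so
\[ (jN/8)^j\le(2\theta N)^{2j+1}+(qN)^{2j+1}/Z. \]
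As $jN/8\ge2(2\theta N)^2$, the first term on the right is at most half of the left side for large $n$. Thus $Z\le2qN(8q^2N/j)^j\le2qN(q/\theta)^{2j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linearize}]
For $a\in S$, let $y^a$ maximize $W$ among the dual codewords with $y_0=a$. For fixed $\theta$ and large $n$, the two lemmas give
\[ 2^{-o(N)}\le W(y^a)^{\theta-\lambda}\sum_yW(y)^{1-\theta}\le W(y^a)^{\theta-\lambda}\,2^{O(\theta^2\log(1/\theta))N}, \]
where the implied constant depends only on $q$. Since $\theta$ can be arbitrarily small, $W(y^a)\ge2^{-o(N)}$. So for some $\eps=o(1)$, each $y^a$ satisfies $w_i(y_i^a)\ge1-\eps$ for all but $o(N)$ indices $i$.

\emph{Finding subgroups.} For $i\in G_0$, let $\Lambda_i=\{y:w_i(y)\ge1-\eps\}$, and let $H_i$ be the set of sums of $q$ elements of $\Lambda_i$. The quantity $\sqrt{2(1-w_i(y))}$ is the $L^2(\mu_i)$ norm of $d\mapsto1-\psi(dy)$, so it is subadditive in $y$. Therefore $w_i\ge1-q^2\eps$ on $H_i$. Since $\sum_yw_i(y)\le q$, we get $|H_i|\le q$. The chain of $q+1$ sumsets
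\[ \{0\}\subseteq\Lambda_i\subseteq\Lambda_i+\Lambda_i\subseteq\dots\subseteq H_i \]
therefore cannot increase strictly. So it stabilizes, and $H_i$ is a subgroup.

Choose $a,a'\in S$ independently and uniformly. The expected number of helpers at which $y^a$ and $y^{a'}$ agree is at most $r-1+N/|S|=N/q+o(N)$. By Cauchy--Schwarz, it is at least
\[ \sum_{i\in G_0}\frac{\Pr[y_i^a\in H_i]^2}{|H_i|}\ge\sum_{i\in G_0}\frac1{|H_i|}-o(N). \]
Hence $G=\{i\in G_0:|H_i|=q\}$ has size $N-o(N)$. In particular, $q$ is a power of the characteristic.

\emph{The subgroups give a repair scheme.} Let $i\in G$, and let $d$ lie in the annihilator $H_i^\perp=\{d:\psi(dy)=1\text{ for all }y\in H_i\}$. Fourier inversion in~\eqref{eq:w} gives
\[ \Pr_x[L_i(x+d)=L_i(x)]=\rho_i\sum_yw_i(y)\psi(-dy)\ge2\rho_i\sum_{y\in H_i}w_i(y)-1\ge1-\eps', \]
where $\eps'=2q^2\eps$. Let $M$ be the group of vectors $c\in F^n$ with $c_i\in H_i^\perp$ for $i\in G$ and $c_i=0$ for $i\in[N]\setminus G$. We claim that $c_0=0$ for all $c\in\cC\cap M$.

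For such a $c$, the $N$ events $L_i(X_i+c_i)\ne L_i(X_i)$ are $k$-wise independent, and each has probability at most $\eps'$. Apply the Bonferroni inequalities of orders $k-1$ and $k$. They show that the probability that none of the events occurs is within $\binom Nk\eps'^k$ of its value under full independence. It is thus at least $(1-\eps')^N-2^N\eps'^k>0$. So two codewords that differ by $c$ produce the same messages, and the claim follows.

Consequently, for every $a\in F$, the vector $(a,0,\dots,0)$ lies in the annihilator of $\cC\cap M$. This annihilator is $\cC^\perp+M^\perp$, where $M^\perp=\{u:u_0=0,\ u_i\in H_i\text{ for }i\in G\}$. Hence $V=\{y\in\cC^\perp:y_i\in H_i\text{ for }i\in G\}$ contains a word with $y_0=a$.
\end{proof}

\section{Constructions for RS codes}\label{sec:upper}
In the scheme of~\cite{GW17}, node $\alpha$ sends $\tr_{F/B}(f(\alpha)/(\alpha-\alpha^*))$ to repair node $\alpha^*$. We replace the simple pole by a pole of order $s$, and we take the evaluation points in a subspace over an intermediate field $K$. Forms of degree $s$ in the coordinates of this subspace take values in $K$ at every node. Yet their leading coefficients at the origin can span a field much larger than the subspace.

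\subsection{A General Scheme}
Let $B=GF(q)$ and $K=GF(\kappa)$, where $\kappa=q^\ell$. For $0\le a<\kappa$, let $a^{(i)}$ be the integer obtained by rotating the $\ell$ base-$q$ digits of $a$ upward by $i$ places. Then $y^{aq^i}=y^{a^{(i)}}$ for all $y\in K$.

Call $s=\sum_{j<\ell}s_jq^j\ge1$, with digits $s_j$, \emph{admissible} if $s<s^{(i)}$ for $0<i<\ell$. This forces $s_0\ne0$. Let $s^*=\max_is^{(i)}$. For $c\ge1$, let $\cE$ be the set of tuples $\ba=(a_1,\dots,a_c)$ of nonnegative integers that add up to $s$ without carries in base $q$. Then
\[ |\cE|=\prod_{j<\ell}\binom{s_j+c-1}{c-1},\qquad\text{and}\qquad a_1^{(i)}+\dots+a_c^{(i)}=s^{(i)}\quad\text{for }\ba\in\cE. \]

\begin{proposition}\label{prop:scheme}
Let $s$ be admissible, let $c\le\tau\le|\cE|$, and let $F=GF(\kappa^\tau)$. There is a $K$-subspace $A\subseteq F$ of size $n=\kappa^c$ with the following property. If $k\le(1-s^*/\kappa)n$, then for every $\alpha^*\in A$ and every $f$ of degree less than $k$, the value $f(\alpha^*)$ is a $B$-linear function of the elements
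\[ \tr_{F/B}\left(\frac{f(\alpha)}{(\alpha-\alpha^*)^s}\right),\qquad\alpha\in A\setminus\{\alpha^*\}. \]
\end{proposition}

\begin{proof}
\emph{Choosing the leading coefficients.} Write $\theta^{\ba}=\theta_1^{a_1}\cdots\theta_c^{a_c}$. Since $s_0\neq0$, the exponent vectors of the $c$ monomials $\theta_1^{s-1}\theta_i$ lie in $\cE$. Choose $\cE'\subseteq\cE$ of size $\tau$ containing them, and consider
\[ \det\big((\theta^{\ba})^{\kappa^j}\big)_{\ba\in\cE',\ 0\le j<\tau} \]
as a polynomial in $\theta_1,\dots,\theta_c$. All entries of each $\ba$ are less than $\kappa$. By uniqueness of base-$\kappa$ expansions, different permutations contribute different monomials to the determinant. The degree in each variable is less than $\kappa^\tau=|F|$. So the determinant is nonzero at some $\theta\in F^c$, which we now fix. By~\eqref{eq:moore}, the elements $\theta^{\ba}$ with $\ba\in\cE'$ form a basis of $F$ over $K$. In particular, $\theta_1,\dots,\theta_c$ are independent over $K$.

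\emph{Choosing the evaluation points.} By~\eqref{eq:moore}, we can solve the system $\sum_i\theta_i^{\kappa^{-j}}\omega_i=\ind{j=0}$, $0\le j<c$, for $\omega_1,\dots,\omega_c\in F$. Equivalently,
\begin{equation}\label{eq:omega}
\sum_i\theta_i\omega_i^{\kappa^j}=\ind{j=0}\qquad(0\le j<c).
\end{equation}
The matrix $\big(\sum_i\theta_i^{\kappa^u}\omega_i^{\kappa^j}\big)_{0\le u,j<c}$ is then triangular with unit diagonal. So the Moore matrix of the $\omega_i$ is invertible, and $A=\spn_K\{\omega_1,\dots,\omega_c\}$ has size $\kappa^c$.

Define $\lambda_1,\dots,\lambda_c\in F[X]$ as the unique solution of
\[ \sum_i\omega_i^{\kappa^j}\lambda_i(X)=X^{\kappa^j}\qquad(0\le j<c). \]
Each $\lambda_i$ is a linear combination of $X,X^\kappa,\dots,X^{\kappa^{c-1}}$. Comparing with~\eqref{eq:omega} shows that its coefficient of $X$ is $\theta_i$. If $\alpha=\sum_iy_i\omega_i$ with $y_i\in K$, then uniqueness gives $\lambda_i(\alpha)=y_i$.

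\emph{The repair polynomials.} For $\zeta\in K$ and $\ba\in\cE'$, put
\[ G(X)=\sum_{i=0}^{\ell-1}\zeta^{q^i}\prod_{j=1}^c\lambda_j(X)^{a_j^{(i)}}. \]
For $\alpha=\sum_iy_i\omega_i\in A$, we have $G(\alpha)=\tr_{K/B}(\zeta y^{\ba})\in B$. The $i$th summand of $G$ is divisible by $X^{s^{(i)}}$ and has degree at most $s^*\kappa^{c-1}\le n-k$. As $s$ is admissible, $P=G/X^s$ is a polynomial of degree less than $n-k$, and $P(0)=\zeta\theta^{\ba}$.

Because $A$ is a subspace, the dual multipliers $\nu_\alpha$ are all equal. Hence $\sum_{\alpha\in A}P(\alpha-\alpha^*)f(\alpha)=0$. Taking traces gives
\[ \tr_{F/B}\big(\zeta\theta^{\ba}f(\alpha^*)\big)=-\sum_{\alpha\ne\alpha^*}G(\alpha-\alpha^*)\,\tr_{F/B}\left(\frac{f(\alpha)}{(\alpha-\alpha^*)^s}\right). \]
The elements $\zeta\theta^{\ba}$ span $F$ over $B$, so these traces determine $f(\alpha^*)$ linearly.
\end{proof}

\begin{remark}[Two special cases]
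The case $c=s=\tau=1$ is the scheme of~\cite{GW17}. For a small new example, take $q=16$, $\ell=1$, $c=2$, $s=4$ and $\tau=5$. This gives a $(256,192)$ RS code over $GF(2^{20})$ whose repair bandwidth is $51$ symbols. By Theorem~\ref{thm:lower}, the full-length $(256,192)$ code needs $63.75$ of its symbols.
\end{remark}

\subsection{Asymptotically Optimal Bandwidth}
\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $w=\lfloor(\ell-1)/g\rfloor$, and take $c=2$ and $s=1+q^g+\dots+q^{g(w-1)}$. Going around the cycle of digits, consecutive ones are at distance $g$, except for one distance $\ell-g(w-1)>g$. A nontrivial rotation of $s$ therefore either equals $sq^i$ with $i\ge1$, or has a one in a position at least $\ell-g>g(w-1)$. In both cases it exceeds $s$, so $s$ is admissible. In every rotation the ones are at least $g$ apart, so
\[ \frac{s^*}\kappa\le\frac1{q(1-q^{-g})}\le q^{-1}+q^{-g}. \]
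Apply Proposition~\ref{prop:scheme} with $\tau=|\cE|=2^w$. Then $t=\ell2^w\ge\ell2^{\ell/g-1}\ge2^{\ell/g}=n^{1/(2g\log q)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
In Theorem~\ref{thm:construction}, let $g$ tend to infinity with $\ell$, slowly enough that $n^{1/(2g\log q)}\ge t_0(n)$. Take $k=\lfloor(1-q^{-1}-q^{-g})n\rfloor$. Then $k/n\to R$, and the bandwidth is $(n-1)\log q=(1+o(1))b^*(n,k)$.
\end{proof}

\subsection{Nearly Linear Sub-packetization}
\begin{proof}[Proof of Theorem~\ref{thm:linearbw}(1)]
Fix an integer $c>1/\gamma$. For a power $q$ of $p$, put $D=\lfloor(1-R)(q-1)\rfloor$. The number $\binom{D+c-1}{c-1}$ grows like $q^{c-1}$, so we can fix $q$ with $D\ge1$ and $\binom{D+c-1}{c-1}>q^{c(1-\gamma)}$.

Let $s=D(1+q+\dots+q^{\ell-2})$. Its top digit is $0$, while every nontrivial rotation has top digit $D$. So $s$ is admissible, and $s^*\le D\kappa/(q-1)\le(1-R)\kappa$. For all large $\ell$,
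\[ |\cE|=\binom{D+c-1}{c-1}^{\ell-1}\ge q^{c\ell(1-\gamma)}=n^{1-\gamma}. \]
Apply Proposition~\ref{prop:scheme} with $\tau=|\cE|$.
\end{proof}

\section{Limits on the field size}\label{sec:lower}
By~\eqref{eq:char}, a linear scheme for an RS code gives a space of polynomials of dimension at least $\log_p|F|$ that takes few values at each point. We now bound the dimension of any such space.

\subsection{Spaces of Polynomials with Few Values}
\begin{proposition}\label{prop:dimension}
Let $F$ be a finite field of characteristic $p$, let $A\subseteq F$ have size $N$, and let $e\ge1$ be an integer. Let $V\subseteq F[X]$ be an $\F_p$-space of polynomials of degree less than $r$, with $\dim_{\F_p}\{P(\alpha):P\in V\}\le e$ for every $\alpha\in A$.
\begin{enumerate}
\item[(1)] If $r\le(1-\delta)N$ with $\delta>0$, then $\dim V\le N^{1-\gamma}$ for all $N\ge N_0$. Here $\gamma>0$ and $N_0$ depend only on $p$, $e$ and $\delta$.
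\item[(2)] If $j\ge e+5$ is an integer and $r\le(p^{-e}+p^{-j})N$, then $\dim V\le e\,p^jN^{\log_p(3j)/(j-e-4)}$.
\end{enumerate}
\end{proposition}

The idea is to multiply $V$ by powers of $X$ and watch the dimension grow. Counting degrees shows growth for exponents of order $N$. The Frobenius map transfers that growth to every smaller scale.

We work under the hypotheses of the proposition, so $r\le N$. Enlarging $F$, we may assume that $[F:\F_p]\ge e$. Write $[0,a)$ for $\{0,\dots,a-1\}$, and let $P^{(l)}$ be $P$ with its coefficients raised to the power $p^l$. For a finite set $S$ of nonnegative integers, define
\[ M[S]=\spn_F\Big\{\big(X^{sp^{e-1-l}}P^{(l)}(X)\big)_{0\le l<e}:P\in V,\ s\in S\Big\}\subseteq F[X]^e. \]
The \emph{leading term} of a nonzero vector in $F[X]^e$ is the pair $(l,d)$, where $l$ indexes its first nonzero component and $d$ is the degree of that component. The dimension of a subspace equals the number of its leading terms. For an integer $a\ge1$, put $a_l=ap^{e-1-l}$. An \emph{$a$-chain} is a set of pairs $(l,d)$ with $l$ fixed and $d$ in a fixed residue class modulo $a_l$.

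\begin{lemma}\label{lem:growth}
Let $a=p^f$ and $u=p^g$, with integers $f\ge0$ and $g\ge1$, satisfy $r+p^{e-1}au\le N$. If every $a$-chain contains at most $\lambda$ leading terms of $M[[0,a)]$, then
\[ \Big(1+\frac{u-1}\lambda\Big)^{f/g}\dim V\le eN. \]
\end{lemma}
\begin{proof}
For each $\alpha\in A$, choose $\F_p$-independent elements $\omega_{\alpha,1},\dots,\omega_{\alpha,e}$ whose span contains all values $P(\alpha)$ with $P\in V$. Write $P(\alpha)=\sum_iv_P(\alpha,i)\omega_{\alpha,i}$ with $v_P(\alpha,i)\in\F_p$, and put
\[ h(S)=\dim_F\spn_F\big\{\big(\alpha^sv_P(\alpha,i)\big)_{\alpha,i}:P\in V,\ s\in S\big\}\le eN. \]
The map $P\mapsto v_P$ is injective, and rank does not change under field extension. So $h(\{0\})=\dim V$. Raising all coordinates to the power $p$ preserves dimension and fixes each $v_P$. Hence
\[ h(pS)=h(S). \]

Suppose that $S\subseteq[0,au)$. All components of vectors in $M[S]$ then have degree less than $N$. So the map that evaluates component $l$ at the points $\alpha^{p^l}$, for $\alpha\in A$, is injective on $M[S]$. It sends the generator indexed by $(P,s)$ to the vector with entries
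\[ \alpha^{sp^{e-1}}P(\alpha)^{p^l}=\sum_i\omega_{\alpha,i}^{p^l}\,\alpha^{sp^{e-1}}v_P(\alpha,i). \]
Each matrix $(\omega_{\alpha,i}^{p^l})_{l,i}$ is invertible by~\eqref{eq:moore}. Therefore $\dim M[S]=h(p^{e-1}S)=h(S)$.

For $0\le i\le f$, take
\[ S=p^{f-i}[0,p^i)\subseteq[0,a),\qquad S'=S+a[0,u)=p^{f-i}[0,p^{i+g})\subseteq[0,au). \]
If $(l,d)$ is a leading term of $M[S]$, then $(l,d+xa_l)$ is a leading term of $M[S']$ for each $0\le x<u$. So a chain with $c\ge1$ leading terms of $M[S]$ has at least $c+u-1$ leading terms of $M[S']$. As $c\le\lambda$, we obtain
\[ h([0,p^{i+g}))=h(S')\ge\Big(1+\frac{u-1}\lambda\Big)h(S)=\Big(1+\frac{u-1}\lambda\Big)h([0,p^i)). \]
Apply this for $i=0,g,\dots,g\lfloor f/g\rfloor$.
\end{proof}

For part (2) we need a much smaller $\lambda$. It comes from the fact that a few elements generate $V$, with a common denominator and with coefficients of low degree.

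\begin{lemma}\label{lem:relation}
In the setting of Proposition~\ref{prop:dimension}(2), let $P_1,\dots,P_j\in V$ be independent over $\F_p$. There is a nonzero $c_0\in F[X]$ such that every $P\in V$ satisfies
\[ c_0P=c_1P_1+\dots+c_jP_j \]
for some $c_1,\dots,c_j\in F[X]$ of degree at most $4p^{-j}N$.
\end{lemma}
\begin{proof}
Consider the Moore determinant~\eqref{eq:moore} over $\F_p$ of any $j$ elements of $V$. It has degree at most $rp^j/(p-1)$. At each $\alpha\in A$, at least $(p^{j-e}-1)/(p-1)$ of its factors vanish. So it is divisible by
\[ \Delta=\prod_{\alpha\in A}(X-\alpha)^{(p^{j-e}-1)/(p-1)}. \]
Since $rp^j\le(p^{j-e}+1)N$, the quotient has degree at most $2N/(p-1)$.

Put $\kappa=p^{j-1}$. Form the square matrix whose columns correspond to $P,P_1,\dots,P_j$ and whose rows are their powers with exponents $\kappa,1,p,\dots,p^{j-1}$. Two rows are equal. Expanding along the first row and dividing by $\Delta$ gives
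\[ D_0P^\kappa=\sum_{i=1}^jD_iP_i^\kappa,\qquad\deg D_i\le\frac{2N}{p-1}. \]
Here $\Delta D_0$ is the Moore determinant of $P_1,\dots,P_j$, so $D_0$ is nonzero and does not depend on $P$.

Each $D_i$ can be written uniquely as $\sum_{s<\kappa}X^sc_{i,s}^\kappa$ with $c_{i,s}\in F[X]$. Fix $s$ with $c_{0,s}\ne0$. Comparing the terms with exponent congruent to $s$ modulo $\kappa$, and taking $\kappa$th roots, gives $c_{0,s}P=\sum_ic_{i,s}P_i$. Finally, $\deg c_{i,s}\le2N/((p-1)\kappa)\le4p^{-j}N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dimension}]
For (1), take $u=p$, and let $a=p^f$ be the largest power of $p$ with $p^ea\le\delta N$. All degrees in $M[[0,a)]$ are less than $N$, so Lemma~\ref{lem:growth} applies with $\lambda=p^{e+1}/\delta+1$. Since $f=\log_pN-O(1)$, the claim follows.

For (2), we always have $\dim V\le eN$, so we may assume that $N\ge p^j$ and $\dim V\ge j$. Let $a=p^f$ be the least power of $p$ that is at least $4p^{-j}N$. Let $g=j-e-4$ and $u=p^g$. Then $r\le3N/4$ and $p^{e-1}au\le4p^{-4}N\le N/4$.

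We claim that Lemma~\ref{lem:growth} applies with $\lambda=3j$. Let $(l,d)$ be a leading term of $M[[0,a)]$. Undoing the Frobenius map on coefficients shows that $d$ is the degree of an element of
\[ U=\spn_F\{X^sP:P\in V,\ 0\le s<a_l\}. \]
By Lemma~\ref{lem:relation}, for $0\le x<a_l$ the space $X^xc_0U$ lies in
\[ \spn_F\{X^sP_i:1\le i\le j,\ 0\le s<3a_l\}, \]
which has dimension at most $3ja_l$. As $(l,d)$ runs over the leading terms in one chain and $x$ runs over $[0,a_l)$, the numbers $d+\deg c_0+x$ are distinct degrees of elements of this space. So the chain has at most $3j$ leading terms, as claimed.

Since $1+(u-1)/\lambda\ge u/\lambda$, the lemma gives
\[ eN\ge(u/3j)^{f/g}\dim V=a^{1-\log_p(3j)/g}\dim V. \]
Now use $p^{-j}N\le a\le N$.
\end{proof}

\subsection{Asymptotically Optimal Bandwidth}
\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By Theorem~\ref{thm:linearize}, $q=p^e$, where $p$ is the characteristic of $F$. Identify the dual codewords with polynomials of degree less than $r$. The group $V$ from that theorem becomes an $\F_p$-space of dimension at least $\log_p|F|$. Its values at each evaluation point in $G$ have dimension at most $e$.

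For every fixed $j\ge e+5$ and all large $n$, we have $r\le(p^{-e}+p^{-j})|G|$. Proposition~\ref{prop:dimension}(2) gives
\[ \log_p|F|\le e\,p^jn^{\log_p(3j)/(j-e-4)}. \]
The exponent tends to $0$ as $j\to\infty$.
\end{proof}

\begin{remark}[The exponent in Theorem~\ref{thm:construction}]
Fix $q=p^e$ and a large $g$. Apply Proposition~\ref{prop:dimension}(2) with $j=eg-1$. It shows that a linear scheme with one element of $GF(q)$ per helper and $r=\lceil(q^{-1}+q^{-g})n\rceil$ requires $t\le n^{O(\log g/g)}$ for large $n$. So the exponent in Theorem~\ref{thm:construction} is optimal for linear schemes up to a factor $O(\log g)$.
\end{remark}

\subsection{Bandwidth $O(n)$}\label{sec:linearbw}
\begin{proof}[Proof of Theorem~\ref{thm:linearbw}(2)]
Take $V$ as in~\eqref{eq:char}, with $\sum_id_i\log p\le Cn$. At least $k$ of the $d_i$ are nonzero, so $\log p\le C/R$. All but at most $Rn/4$ helpers have $d_i\le4C/R$. For large $n$, the number of these helpers exceeds $r$ by at least $Rn/2$. Apply Proposition~\ref{prop:dimension}(1) to their evaluation points, and use $\log_p|F|\le\dim V$.
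\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linearbw}(3)]
We use the notation of Section~\ref{sec:nonlinear}, with $\pi=\bigotimes_iv_i(0)$. Choose $z\in\Omega$ such that
\[ \Pr[Y=z]\ge\tfrac12\big(\pi(z)+2^{-b}\big). \]
This is possible because both sides sum to $1$ over $\Omega$. Write $\pi(z)=\prod_i\delta_i$, where $\delta_i=v_i(0)(z_i)$. By $k$-wise independence, $\Pr[Y=z]$ is at most the product of the $k$ smallest $\delta_i$. That product is at most $\pi(z)^{1/2}$, since $k\ge N/2$. Thus $\pi(z)\ge2^{-2b-2}$.

Put $h_i(y)=|v_i(y)(z_i)|/\delta_i$. Then $h_i\le1$, and $\sum_yh_i(y)^2=1/\delta_i$ by Parseval's identity. Since $|\Phi_a(z)|=\Pr[Y=z]\ge\pi(z)/2$ for every $a$, equation~\eqref{eq:poisson} gives
\begin{equation}\label{eq:l1}
\sum_{y\in\cC^\perp}\prod_ih_i(y_i)\ge Q/2.
\end{equation}

For a constant $\theta\in(0,1/10)$, let $E(y)=\{i\in[N]:h_i(y_i)<\theta\}$. As $R>1/2$, there is a constant $u>2$ with $N/r\ge u$ for large $n$. The restriction of $h_i$ to $\{h_i<\theta\}$ has $u$-norm at most $\theta^{1-2/u}\delta_i^{-1/u}$, and $\|h_i\|_u\le\delta_i^{-1/u}$. By Lemma~\ref{lem:holder}, the words with $E(y)=E$ contribute at most $2^{b+1}\theta^{(1-2/u)|E|}$ to~\eqref{eq:l1}. We can therefore fix $\theta$, depending only on $R$ and $C$, so that all words with $|E(y)|\ge N/10$ together contribute at most $1/2$. The remaining words contribute at least $Q/4$.

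Since $\sum_i\log(1/\delta_i)=O(N)$, there is a set $G$ of at least $9N/10$ helpers on which $\delta_i$ is bounded below by a positive constant. For $i\in G$, the set $\{h_i\ge\theta\}$ has at most $1/(\delta_i\theta^2)$ elements. It thus spans an $\F_p$-space $H_i$ of bounded dimension. For $I\subseteq G$, let
\[ V_I=\{y\in\cC^\perp:y_i\in H_i\text{ for all }i\in I\}. \]

Choose $I$ at random, including each $i\in G$ independently with probability $1-\theta$. Let $|E(y)|<N/10$. Then $\prod_ih_i(y_i)\le\theta^{|E(y)\cap G|}=\Pr[I\cap E(y)=\emptyset]$. On this event $y\in V_I$. Conditioned on it, Markov's inequality gives $|I|\ge3N/5$ with probability at least $1/2$, because $|G\setminus E(y)|\ge4N/5$. Summing over these $y$, we find
\[ Q/4\le2\max_{|I|\ge3N/5}|V_I|. \]
Since $r<n/2$, Proposition~\ref{prop:dimension}(1) bounds the dimension of each such $V_I$ by $N^{1-\gamma}$. Decreasing $\gamma$ absorbs the constant factors.
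\end{proof}

\section{Discussion}\label{sec:conclusion}
The bandwidth~\eqref{eq:gw} is a lower bound for every way of repairing an RS code. It is attained asymptotically far beyond the fields for which it was discovered, and Theorem~\ref{thm:main} identifies the rates and the range of symbol lengths for which this happens. Three questions remain open.
\begin{enumerate}
\item When $1/(1-R)$ is not a prime power, Theorem~\ref{thm:linearize} shows that no linear MDS code meets~\eqref{eq:gw} asymptotically. We have not determined the best constant at those rates. What is it for RS codes?
\item Our proof of Theorem~\ref{thm:linearbw}(3) needs rate above $1/2$ and fixed characteristic. Can a nonlinear scheme at lower rate repair symbols of $n^{1-o(1)}$ bits with bandwidth $O(n)$?
\item Proposition~\ref{prop:scheme} obtains the evaluation points from a point where an explicit determinant does not vanish. Can such a point be found in deterministic polynomial time?
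\end{enumerate}

\end{document}
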